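\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Bilinear and quadratic Littlewood-Offord theorems]{Short proofs of the bilinear and quadratic Littlewood-Offord theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When can a bilinear form in independent random signs be likely to take a prescribed value? Costello proved that if every row of the coefficient matrix has $r$ nonzero entries and this probability is at least $r^{-1+\epsilon}$, then deleting $O(r/\log^6 r)$ rows and columns leaves a matrix of rank one. We give a short proof, based on the convexity of return probabilities of continuous-time random walks, whose only outside ingredient is the divisor bound. It reduces the number of deletions to $r^{1-\epsilon+o(1)}$ and gives an error term of the optimal shape. We also prove the companion theorem on quadratic forms, with the optimal bound, by shortening a recent argument presented by Grebennikov.
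\end{abstract}
\maketitle

\section{Introduction: From Linear to Bilinear Forms}

Call a random vector a \textbf{sign vector} if its entries are independent and uniform on $\{1,-1\}$. The work of Littlewood and Offord \cite{LO} on random polynomials led to the following problem.

\begin{question}
If $x$ is a sign vector, how much probability can the sum $\sum v_jx_j$ place on one point?
\end{question}

Erd\H{o}s \cite{Erd} found the exact answer. We need only its order of magnitude, which is reproved in Lemma \ref{lem:convex} below.

\begin{theorem}\label{thm:LO}
If $v\in\C^n$ has at least $k\geq1$ nonzero entries and $x$ is a sign vector, then for every $c\in\C$
\[
\P\Big(\sum_j v_jx_j=c\Big)\leq 2k^{-1/2}.
\]
\end{theorem}

Hal\'asz \cite{Hal} used Fourier analysis to improve this bound for coefficients with little additive structure. The inverse theorems of Tao and Vu \cite{TV,TVsharp} describe the coefficients for which the probability is large. Forms of degree two came to prominence when Costello, Tao and Vu \cite{CTV} used them to study random symmetric matrices.

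For a bilinear form $x^TAy$ with an $n\times n$ matrix of small nonzero integers, the standard deviation has order $n$, which suggests point probabilities near $n^{-1}$. The product $(\sum x_i)(\sum y_j)$ does not behave this way: for even $n$ it vanishes with probability of order $n^{-1/2}$.

\begin{question}
Is a matrix of rank one essentially the only source of such behavior?
\end{question}

Costello \cite{Cos} showed that it is, and deduced a nearly optimal bound for quadratic forms. Our purpose is to give short proofs of both results.

\section{Statement of Main Results}

A \textbf{lazy sign vector} has independent entries which equal $0$ with probability $1/2$ and each of $\pm1$ with probability $1/4$. In Theorems \ref{thm:costello} and \ref{thm:main}, $A$ is a complex $m\times n$ matrix, $x$ is a sign vector, $y$ is an independent sign vector or lazy sign vector, and $f$ is an arbitrary function. The bilinear result is Theorem 5 in the arXiv version of \cite{Cos}.

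\begin{theorem}[Costello]\label{thm:costello}
Fix $\epsilon>0$ and let $r\leq m$ be sufficiently large. If every row of $A$ has at least $r$ nonzero entries and
\[
\P(x^TAy=f(y))\geq r^{-1+\epsilon},
\]
then a matrix of rank one can be obtained by deleting $O_\epsilon(r/\log^6r)$ rows and columns of $A$.
\end{theorem}

We will prove the following stronger statement, in which an empty matrix is understood to have rank zero.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all sufficiently large integers $k$. Suppose that
\begin{enumerate}
\item[(i)] every row of $A$ has at least $k$ nonzero entries, and
\item[(ii)] deleting at most $k$ rows and at most $k$ columns of $A$ always leaves a matrix of rank at least two.
\end{enumerate}
Then
\[
\P(x^TAy=f(y))\leq k^{-1+C/\log\log k}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:costello} from Theorem \ref{thm:main}]
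Necessarily $\epsilon\leq1$. Fix any $0<\epsilon'<\epsilon$ and put $k=\lceil r^{1-\epsilon'}\rceil$. For large $r$ we have $k<r$, so (i) holds. Also $k^{-1+C/\log\log k}<r^{-1+\epsilon}$, so (ii) fails. Thus deleting at most $k=O(r/\log^6r)$ rows and at most $k$ columns leaves rank at most one. Since $k<r\leq m$, some row survives and keeps a nonzero entry, so the rank is exactly one.
\end{proof}

\begin{remark}
The exponent in Theorem \ref{thm:main} is best possible apart from the value of $C$, as we show in Section \ref{sec:sharp}.
\end{remark}

The proof in \cite{Cos} uses the sharp inverse theorem of \cite{TVsharp} and two theorems of Hal\'asz to find many small sets of nearly proportional rows. It merges these sets by a counting argument and then bootstraps the outcome. We need none of these steps. Convexity lets us move the randomness onto a few rows and one column, which reduces the problem to a single equation in three integers.

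We know of no other proof of Theorem \ref{thm:costello}. Jin, Kwan, Sauermann and Wang \cite{JKSW} proved a multilinear analogue in which closeness to a product means that at most a small fixed fraction of the coefficients differ. Grebennikov and Kwan \cite{GK} treated polynomials in a bounded number of linear forms, using inverse theorems to pass to lattice point counts.

For quadratic forms we prove the following.

\begin{theorem}\label{thm:quad}
Let $A$ be a symmetric complex $n\times n$ matrix in which at least $r\geq1$ rows each have at least $r$ nonzero entries. Then for a sign vector $x$, any linear form $L$ and any $c\in\C$,
\[
\P(x^TAx=L(x)+c)=O(r^{-1/2}).
\]
\end{theorem}

\begin{remark}
This contains Theorem 6 of \cite{Cos}, which gives $O_\delta(r^{-1/2+\delta})$ when every row has at least $r\geq\exp((\ln n)^{1/4})$ nonzero entries. It also contains Corollary 1 of that paper, since a matrix with at least $mn$ nonzero entries has at least $m/2$ rows with at least $m/2$ nonzero entries each.
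\end{remark}

The bound in Theorem \ref{thm:quad} is not new. Meka, Nguyen and Vu \cite{MNV} came within logarithmic factors of it, and Kwan and Sauermann \cite{KS} proved it. Grebennikov \cite{Gre} recently gave a short proof for every degree, presenting an argument that he credits to GPT-6 Pro. As he notes, the bound also follows from OpenAI's proof of the asymptotic Gotsman-Linial conjecture \cite{OAI}. Our proof of Theorem \ref{thm:quad} is a simplification of the one in \cite{Gre}.

Sections \ref{sec:bilinear} and \ref{sec:quad} prove Theorems \ref{thm:main} and \ref{thm:quad}, and Section \ref{sec:sharp} discusses sharpness.

\section{The Proof of Theorem \ref{thm:main}}\label{sec:bilinear}

We write $u\cdot v=\sum u_jv_j$, without conjugation. The all-ones vector is $\one$, the indicator vector of a set $G$ is $\one_G$, and the standard basis vectors are $e_j$. Inequalities between vectors are coordinatewise. In this section an exponent $o(1)$ on a large parameter $z$ always means $O(1/\log\log z)$, with an absolute constant.

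Let $W(\tau)$ be the continuous-time simple random walk at time $\tau\geq0$. This is the sum of a Poisson number, with mean $\tau$, of independent signs, so
\begin{equation}\label{eq:mgf}
\E\, e^{zW(\tau)}=e^{\tau(\cosh z-1)}\qquad(z\in\C).
\end{equation}
For a vector of times $t=(t_1,\dots,t_n)$, let $W(t)$ be a vector of independent walks run for these times. The sum of independent copies of $W(t)$ and $W(t')$ is distributed as $W(t+t')$. For $v\in\C^n$ put
\[
F_v(t)=\P(v\cdot W(t)=0).
\]

The proof rests on three lemmas. The first is a continuous-time form of the standard comparison and H\"older inequalities for lazy walks \cite{Hal,TV}; see \cite{GZ} for related compound Poisson bounds.

\begin{lemma}\label{lem:convex}
Let $v\in\C^n$ and $c\in\C$.
\begin{enumerate}
\item[(a)] $F_v$ is convex on $[0,\infty)^n$ and nonincreasing in each coordinate.
\item[(b)] $\P(v\cdot W(t)=c)\leq F_v(t)$. If $\xi$ is a sign vector or a lazy sign vector, then $\P(v\cdot\xi=c)\leq F_v(\frac14\one)$.
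\item[(c)] If $v$ has at least $k\geq1$ nonzero entries and $\tau>0$, then $F_v(\tau\one)\leq(k\tau)^{-1/2}$.
\end{enumerate}
\end{lemma}

The second lemma is the only place where hypothesis (ii) is used. Sets of polylogarithmically many rows also appear in \cite{Cos}, but here they are chosen greedily. Put
\[
K=\lceil\log^2k\rceil,\qquad M=\lfloor k/K\rfloor.
\]

\begin{lemma}\label{lem:blocks}
If (ii) holds and $k$ is large, there are disjoint nonempty sets of rows $G_1,\dots,G_M$ with the following property. If $B$ is the matrix formed by the rows in any one $G_l$, and $Y=W(\frac18\one)\in\Z^n$, then for every nonzero $u\in\C^{G_l}$
\[
\P(BY\in\C u)\leq3k^{-1/2}.
\]
\end{lemma}

The third lemma handles the form to which everything will be reduced.

\begin{lemma}\label{lem:three}
Let $u,w\in\C^h$ with $u\neq0$, and let $\tau$ be large. Let $X=W(\tau\one)\in\Z^h$ and $Z=W(\tau)\in\Z$ be independent. Then, uniformly in $h$, $u$ and $w$,
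\[
\P\big(X\cdot(Zu+w)=0\big)\leq
\begin{cases}
2\tau^{-1/2}&\text{if }w\in\C u,\\
\tau^{-1+o(1)}&\text{if }w\notin\C u.
\end{cases}
\]
\end{lemma}

\subsection{The proof of Theorem \ref{thm:main} assuming the three lemmas}

For independent vectors of walks $W(s)\in\Z^m$ and $W'(t)\in\Z^n$, define
\[
\Phi(s,t)=\P\big(W(s)^TA\,W'(t)=0\big).
\]
Conditioning on either vector expresses $\Phi$ as an average of functions $F_v$. By Lemma \ref{lem:convex}(a), $\Phi$ is therefore convex and nonincreasing in $s$ for fixed $t$, and in $t$ for fixed $s$.

Apply Lemma \ref{lem:convex}(b) first to $x$ with $y$ fixed, and then to $y$ with the walks fixed. This gives
\[
\P(x^TAy=f(y))\leq\P\big(W(\tfrac14\one)^TAy=0\big)\leq\Phi(\tfrac14\one,\tfrac14\one).
\]

Put $\tau=M/8$. The sets $G_l$ of Lemma \ref{lem:blocks} are disjoint, so $\frac14\one\geq\frac1M\sum_l\tau\one_{G_l}$. By monotonicity and convexity in $s$, one of them, say $G$, satisfies
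\[
\Phi(\tfrac14\one,\tfrac14\one)\leq\Phi(\tau\one_G,\tfrac14\one).
\]
Let $B$ be the matrix formed by the rows in $G$. By (i) there is a set $J$ indexing $M$ nonzero columns of $B$, and $\frac14\one\geq\frac1M\sum_{j\in J}(\frac18\one+\tau e_j)$. By monotonicity and convexity in $t$, some $j\in J$ satisfies
\[
\Phi(\tau\one_G,\tfrac14\one)\leq\Phi(\tau\one_G,\tfrac18\one+\tau e_j)=\P\big(X\cdot(Zu+BY)=0\big).
\]
Here $u=Be_j\neq0$, and $X=W(\tau\one)\in\Z^G$, $Y=W(\frac18\one)\in\Z^n$ and $Z=W(\tau)\in\Z$ are independent.

Now condition on $Y$ and apply Lemma \ref{lem:three} with $w=BY$. By Lemma \ref{lem:blocks}, its first case occurs with probability at most $3k^{-1/2}$. Since $\tau$ has order $k/\log^2k$, we conclude that
\[
\P(x^TAy=f(y))\leq3k^{-1/2}\cdot2\tau^{-1/2}+\tau^{-1+o(1)}=k^{-1+o(1)}.\eqno\qed
\]

\subsection{The proof of Lemma \ref{lem:convex}}

The additive group generated by $c$ and the $v_j$ is finitely generated and torsion-free, so we may identify it with some $\Z^D$. Let $\theta$ be uniform on $[0,2\pi]^D$ and put $\theta_j=\langle\theta,v_j\rangle$. By Fourier inversion and \eqref{eq:mgf},
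\[
\P(v\cdot W(t)=c)=\E_\theta\;e^{-i\langle\theta,c\rangle}\exp\Big(-\sum_jt_j(1-\cos\theta_j)\Big).
\]
For $c=0$ the integrand is convex and nonincreasing in $t$, which proves (a). Taking absolute values proves the first part of (b).

A sign has characteristic function $\cos\phi$, and a lazy sign has characteristic function $(1+\cos\phi)/2$. These satisfy
\[
|\cos\phi|\leq e^{-\frac12\sin^2\phi}=e^{-\frac14(1-\cos2\phi)},\qquad
0\leq\frac{1+\cos\phi}2\leq e^{-\frac14(1-\cos\phi)}.
\]
Fourier inversion thus bounds $\P(v\cdot\xi=c)$ by $F_{2v}(\frac14\one)$ or by $F_v(\frac14\one)$. Since $F_{2v}=F_v$, this completes (b).

For (c), let $J$ index $k$ nonzero entries of $v$. Since $\tau\one\geq\frac1k\sum_{j\in J}k\tau e_j$, part (a) gives
\[
F_v(\tau\one)\leq\P(W(k\tau)=0)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-k\tau(1-\cos\phi)}\,d\phi\leq(k\tau)^{-1/2},
\]
where we used $1-\cos\phi\geq2\phi^2/\pi^2$ on $[-\pi,\pi]$. \qed

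\subsection{The proof of Lemma \ref{lem:blocks}}

We choose the sets in turn, each of size at most $K$. Let $A'$ consist of the rows outside $G_1,\dots,G_{l-1}$. At most $MK\leq k$ rows have been removed, so $A'$ has rank at least two. Let $G_l$ consist of $\min(K,\operatorname{rank}A')$ linearly independent rows of $A'$, and let $B$ and $u$ be as in the lemma.

\textbf{Case 1: $|G_l|=K$.} We use Odlyzko's argument \cite{Odl}. The columns of $B$ span $\C^K$, so some $K-1$ of them form a basis together with $u$. Once the other coordinates of $Y$ are fixed, at most one choice of the corresponding $K-1$ coordinates puts $BY$ in $\C u$. The probability is therefore at most $\beta^{K-1}$, where $\beta<1$ is the largest point probability of $W(1/8)$. This is at most $k^{-1/2}$ for large $k$.

\textbf{Case 2: $|G_l|<K$.} Now every row of $A'$ is a combination of the rows of $B$. Hence the columns in which $B$ is a multiple of $u$ form a submatrix of $A'$ of rank at most one. By (ii), more than $k$ columns of $B$ lie outside $\C u$. Choose a linear functional $\lambda$ that vanishes on $u$ and on none of these columns; a generic functional vanishing on $u$ will do. The event $BY\in\C u$ implies $\sum_j\lambda(Be_j)Y_j=0$, which has probability at most $(k/8)^{-1/2}<3k^{-1/2}$ by Lemma \ref{lem:convex}(c). \qed

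\subsection{The proof of Lemma \ref{lem:three}}

If $w=\mu u$, the equation reads $(Z+\mu)(X\cdot u)=0$. Each factor vanishes with probability at most $\tau^{-1/2}$ by Lemma \ref{lem:convex}(b) and (c).

Otherwise we may number the coordinates so that $u_1w_2\neq u_2w_1$. With $Z$ fixed, Lemma \ref{lem:convex}(a) lets us reduce the times of all other coordinates of $X$ to zero. It therefore suffices to bound the probability that
\[
X_1(u_1Z+w_1)+X_2(u_2Z+w_2)=0.
\]
We use the following count, proved in the next subsection.

\begin{lemma}\label{lem:count}
Let $a,b,c,d\in\C$ with $ad\neq bc$, and let $N$ be large. Uniformly in $a,b,c,d$, the equation
\begin{equation}\label{eq:count}
s_1(az+b)+s_2(cz+d)=0
\end{equation}
has at most $N^{1+o(1)}$ integer solutions with $|s_1|,|s_2|,|z|\leq N$.
\end{lemma}

Take $N=\sqrt\tau\log\tau$. By \eqref{eq:mgf} we have $\E\,e^{\pm W(\tau)/\sqrt\tau}\leq e$, so $\P(|W(\tau)|>N)\leq2e/\tau$ by Markov's inequality. By Lemma \ref{lem:convex}(b) and (c), each value of $(X_1,X_2,Z)$ has probability at most $\tau^{-3/2}$. The probability in question is thus at most
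\[
6e/\tau+\tau^{-3/2}N^{1+o(1)}=\tau^{-1+o(1)}.\eqno\qed
\]

\subsection{The proof of Lemma \ref{lem:count}}

This lemma replaces the count of fractions $(az+b)/(cz+d)$ of small height in \cite{Cos}, which is credited there largely to Croot and also uses divisors. We need the classical divisor bound \cite[Theorem 317]{HW}: for large $Q$, a nonzero integer of absolute value at most $Q$ has at most $Q^{O(1/\log\log Q)}$ divisors.

We first make the coefficients small integers. Each solution $(s_1,s_2,z)$ in the given range imposes a homogeneous linear condition on $(a,b,c,d)$, with integer coefficients of absolute value at most $N^2$. Let $V\subseteq\C^4$ be the subspace defined by all these conditions. It is nonzero, so at most three of them suffice to define it. By Cramer's rule, $V$ has a basis of integer vectors with entries of absolute value at most $6N^6$.

The quadratic form $ad-bc$ is not identically zero on $V$, so it is nonzero at a basis vector or at a sum of two basis vectors. Replacing $(a,b,c,d)$ by that vector loses no solutions. We may thus assume that $a,b,c,d$ are integers of size $O(N^6)$.

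One of $a$ and $c$ is nonzero, and by symmetry we may take $a\neq0$. Then \eqref{eq:count} is equivalent to
\[
(az+b)(as_1+cs_2)=(bc-ad)s_2.
\]
If $s_2=0$, then $s_1=0$ or $z=-b/a$, which gives $O(N)$ solutions. For each $s_2\neq0$, the right side is a nonzero integer of size $O(N^{13})$. Its divisor $az+b$ has $N^{o(1)}$ possible values, and each of them determines $z$ and then $s_1$. \qed

\section{The Proof of Theorem \ref{thm:quad}}\label{sec:quad}

Write $x^{(i)}$ for $x$ with its $i$th coordinate negated. As in \cite{MNV,Gre}, we deduce the theorem from a bound on the number of edges of the cube that leave a set.

\begin{lemma}\label{lem:edges}
If $p$ is a complex polynomial of degree at most $d$ in $n$ variables and $x$ is a sign vector, then
\[
\sum_{i=1}^n\P\big(p(x)=0\neq p(x^{(i)})\big)=O(d\sqrt n).
\]
\end{lemma}

This estimate was conjectured in \cite{KKWY} and proved in \cite{Gre}. We take from \cite{Gre} the central idea, that multiplication by $p$ nearly preserves degree and so produces a matrix of small rank and bounded norm. The proof there approximates the indicator of $p\neq0$ by rational functions, bounds their Fourier coefficients at every degree cutoff, and sums the bounds by double counting. A single commutator replaces these steps, although it does not give the small-ball estimates of \cite{Gre}.

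Assuming the lemma, let $p(x)=x^TAx-L(x)-c$ with $L(x)=\sum\ell_ix_i$. We may suppose that $r\geq2$ and that rows $1,\dots,r$ each have at least $r$ nonzero entries. For $i\leq r$, the difference
\[
p(x)-p(x^{(i)})=2x_i\Big(2\sum_{j\neq i}a_{ij}x_j-\ell_i\Big)
\]
vanishes with probability $O(r^{-1/2})$ by Theorem \ref{thm:LO}. Hence
\[
\P(p(x)=0)\leq\frac1r\sum_{i=1}^r\P\big(p(x)=0\neq p(x^{(i)})\big)+O(r^{-1/2}).
\]
Fixing $x_{r+1},\dots,x_n$ and applying Lemma \ref{lem:edges} to the first $r$ variables bounds the sum by $O(\sqrt r)$. This proves Theorem \ref{thm:quad}. \qed

\subsection{The proof of Lemma \ref{lem:edges}}

Put $h=\lfloor n/2\rfloor$ and $b=2^{-n}\binom nh$, so that $b$ has order $n^{-1/2}$. The monomials $\chi_S(x)=\prod_{i\in S}x_i$ form an orthogonal basis for the functions on $\{1,-1\}^n$. Let $\Pi$ be the orthogonal projection onto the span of those with $|S|\leq h$. As a matrix indexed by points of the cube,
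\[
\Pi_{xy}=2^{-n}\sum_{|S|\leq h}\chi_S(x)\chi_S(y).
\]
If $y=x^{(i)}$, the terms for $S$ and $S\cup\{i\}$ cancel whenever $i\notin S$ and $|S|<h$. This leaves $\Pi_{xy}=2^{-n}\binom{n-1}h\geq b/2$.

Let $P$ be the diagonal matrix with entries $p(x)$. Then $P\chi_S$ is a combination of monomials whose degrees are within $d$ of $|S|$. So $P\Pi-\Pi P$ annihilates $\chi_S$ unless $h-d<|S|\leq h+d$, and its rank is at most $2db\,2^n$. Its entries are $(p(x)-p(y))\Pi_{xy}$.

Let $R$ be the submatrix of $\Pi$ on the rows $x$ with $p(x)=0$ and the columns $y$ with $p(y)\neq0$. Scaling column $y$ by $-p(y)$ turns $R$ into a submatrix of $P\Pi-\Pi P$, so $R$ also has rank at most $2db\,2^n$. As a submatrix of an orthogonal projection, $R$ has all singular values at most $1$. Therefore
\[
\frac{b^2}4\,\#\{(x,i):p(x)=0\neq p(x^{(i)})\}\leq\sum_{x,y}R_{xy}^2\leq\operatorname{rank}R\leq2db\,2^n.
\]
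The sum in the lemma is thus at most $8d/b=O(d\sqrt n)$. \qed

\section{Sharpness of the Bilinear Bound}\label{sec:sharp}

The loss from the divisor bound in Theorem \ref{thm:main} cannot be avoided. Let $q$ be the product of the first $h$ primes, with $h$ large. Put $n=4q^2$, and let $A$ be the $n\times n$ all-ones matrix minus $4q$ times the identity. All entries and all principal $2\times2$ minors of $A$ are nonzero, so (i) and (ii) hold with $k=n/2-1$.

For independent sign vectors $x$ and $y$, write $\sum x_i=4a$, $\sum y_i=4b$ and $\sum x_iy_i=4c$. Then
\[
x^TAy=16(ab-qc).
\]
Prescribing $(a,b,c)$ amounts to requiring that each pair of signs $(\sigma,\sigma')$ occur as $(x_i,y_i)$ exactly $n/4+\sigma a+\sigma'b+\sigma\sigma'c$ times. By Stirling's formula, every integer triple in $[1,q]^3$ therefore has probability $\Omega(n^{-3/2})$.

By the Chinese remainder theorem, the number of pairs $1\leq a,b\leq q$ with $q\mid ab$ is
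\[
\prod_{\substack{p\mid q\\ p\text{ prime}}}(2p-1)\geq q(3/2)^h,
\]
and for each of them $c=ab/q$ lies in $[1,q]$. Chebyshev's estimates give $h=\Omega(\log n/\log\log n)$. Hence, for an absolute constant $c_0>0$,
\[
\P(x^TAy=0)=\Omega\big(n^{-1}(3/2)^h\big)\geq k^{-1+c_0/\log\log k}.
\]

This matrix differs from a matrix of rank one in only $n$ entries. The example therefore does not address the question, raised in \cite{JKSW}, of the correct error term for forms that remain irreducible after a small fixed fraction of their coefficients is changed.

\end{document}
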